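# Critical point field mixing in decorated lattice gases: a proof in two, three and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixed-field finite-size scaling predicts that the antisymmetric part of a fluid's critical density distribution is a derivative of its energy function. We prove this relation for Mermin's asymmetric lattice gas and its analogues in every dimension, with no scaling hypothesis and no expansion in the mixing parameter $s$. For $d=2$ it holds at the critical point, with error $O(L^{-15/8})$. For $d\ge3$ it holds at all but a vanishing fraction of the temperatures in the finite-size critical window. The exact amplitude is $s/(1-sr)$, where $r$ is the slope of the coexistence curve, and this yields a consistent procedure for measuring $s$. The main tool is a differential inequality that bounds the growth of the Ising specific heat by that of the bubble diagram.

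PACS numbers: 64.70.F, 05.70.Jk, 05.50.+q

## 1 Introduction

When liquid and vapour are not related by particle-hole symmetry, each relevant scaling field involves both temperature and chemical potential [1]. In the bulk this produces a singular coexistence diameter, which Mermin exhibited in a decorated lattice gas [2]. In a finite system, Bruce and Wilding [3] predicted that it adds an antisymmetric correction to the critical density distribution, with a shape fixed by the Ising energy operator.

Wilding [4] tested the prediction by simulating Mermin's two-dimensional model, and used the size of the correction to estimate the mixing parameter $s$. Wilding and Müller [5] extended the simulations to three dimensions and determined $s$ by matching operator distributions to Ising forms. Kim and Fisher [6] later added pressure mixing, which is absent from decorated models. These analyses all assume a finite-size-scaling ansatz, and the formula tested in [4] is truncated at first order in $s$. On the rigorous side, scaling limits are known for the planar Ising magnetisation [7] and for spin and energy correlations on the two-dimensional torus [8]. We know of no earlier proof of the field mixing correction.

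The obstacle is that the energy enters the density distribution at every order. Its third cumulant is antisymmetric too, and must be shown to be negligible beside the predicted term. In three dimensions there is no exact solution to appeal to. Instead we prove that the specific heat can increase no faster than the bubble diagram. This bounds its total variation, and so controls the third cumulant at most temperatures.

Section 2 describes the model and puts the prediction in precise form. Section 3.1 establishes the necessary inequalities. Section 3.2 proves the prediction and treats the measurement of $s$. Section 4 contains our conclusions.

## 2 Background

Take the torus $(\mathbb Z/L\mathbb Z)^d$, with $d\ge2$ and $L$ large and even. It has $V=L^d$ primary sites, and a secondary site is placed on each of its $dV$ bonds. With occupation numbers $n_x,n_{xy}\in\{0,1\}$, put

$$N=\sum_x n_x+\sum_{xy}n_{xy},\qquad U=\sum_{xy}\big[n_{xy}(n_x+n_y)+\kappa\, n_xn_y\big].$$

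Configurations have weight $e^{\xi N+\eta U}$, and the coupling ratio $\kappa=\lambda/\eta$ is fixed. The number and energy densities are $\rho=N/V$ and $u=-U/V$. For $d=2$ this is the model of [4], whose linear size is our $2L$. For $d=3$ it is that of [5].

Let $\sigma_x=2n_x-1$, $M=\sum_x\sigma_x$ and $E=\sum_{xy}\sigma_x\sigma_y$, and let $Z(K,H)=\sum_\sigma e^{KE+HM}$. Summing over the secondary sites gives the grand partition function [2]

$$\Omega(\xi,\eta)=e^{Vg(\xi,\eta)}Z(K,H).\tag{1}$$

Here $g$ is analytic and, with $q_j=1+e^{\xi+j\eta}$,

$$K=\tfrac14\Big[\kappa\eta+\ln\frac{q_0q_2}{q_1^2}\Big],\qquad H=\frac\xi2+\frac d2\Big[\kappa\eta+\ln\frac{q_2}{q_0}\Big].$$

The proofs use only the form of (1) and the analyticity of $g$, $K$ and $H$. They therefore cover other decorations as well.

Fix a critical point, where $H=0$, $K=K_c$ and $\eta>0$. Writing partial derivatives as subscripts, set

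$$a=H_\xi>0,\qquad b=K_\xi,\qquad s=-\frac{K_\xi}{K_\eta},\qquad r=-\frac{H_\eta}{H_\xi},\qquad t=\frac{s}{1-sr}.\tag{2}$$

At criticality $s$ and $r$ are the mixing parameters of [4]. We assume that $K_\eta\neq0$ and $sr\ne1$ there, as the mixed-field formalism requires. Then $K$ is a coordinate along the line $H=0$, which is the coexistence curve and its continuation. We work on this line, with $K$ in a small fixed interval $I_0$ around $K_c$, and evaluate (2) at the current point.

For the zero-field Ising model on the torus, let

$$G(x,y)=\langle\sigma_x\sigma_y\rangle,\qquad \chi=\sum_xG(0,x),\qquad B=\sum_xG(0,x)^2,\qquad w=(V\chi)^{1/2}.$$

Thus $B$ is the bubble diagram, $w^2=\langle M^2\rangle$, and $\chi^2\le VB$. A prime on these quantities denotes $\partial_K$. The prefix $\delta$ denotes deviation from the finite-volume mean.

The prediction of [3, 4] is that the antisymmetric part of the density distribution $p_L(\rho)$ is

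$$-s\,\frac{\partial}{\partial\rho}\Big\{p_L(\rho)\big[\langle\delta u\,|\,\rho\rangle-r\,\delta\rho\big]\Big\}+O(s^2).\tag{3}$$

(We centre at the finite-volume means, whereas [4] uses bulk critical values.) Since $\rho$ is discrete, we test (3) against smooth odd functions. For fixed $R>0$, let $\mathcal F$ consist of the functions

$$f(x)=\int\sinh(\zeta x)\,d\mu(\zeta),$$

where $\mu$ is a complex measure on $|\zeta|\le R$ of total variation at most 1. Up to constant factors, $\mathcal F$ contains every odd polynomial. It also contains the functions that give the antisymmetric part of a histogram smoothed by an even band-limited kernel, uniformly in the point of evaluation.

With $X=\delta N/(aw)$ and $Y=V(\delta u-r\,\delta\rho)$, define

$$A(f)=\langle f(X)\rangle,\qquad P(f)=\frac{\langle Yf'(X)\rangle}{aw},\qquad Q(f)=\frac{b}{aw}\big\langle\delta E\,f'(M/w)\big\rangle .$$

The functional $A$ is the antisymmetric part of the density distribution. Integration by parts shows that (3) reads $A\approx sP$. The functional $Q$ is the predicted Ising form. It is the weak form of $-(b/aw)\,\partial_x(\tilde p\,\tilde\epsilon)$, where $\tilde p$ is the law of $M/w$ and $\tilde\epsilon(x)=\langle\delta E\,|\,M=wx\rangle$. It depends on the fluid only through the factor $b/a$.

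The size of the correction is set by

$$\Delta=\frac{\chi'}{\chi w},\qquad\text{since}\qquad Q(x^3)=\frac{3b}{a}\,\Delta .\tag{4}$$

Under hyperscaling, $\Delta$ would be of order $L^{-(1-\alpha-\beta)/\nu}$, but we assume nothing about it. Our aim is to bound the *relative* error

$$\operatorname{err}(K)=\Delta^{-1}\sup_{f\in\mathcal F}\Big(|A(f)-Q(f)|+|tP(f)-Q(f)|\Big).$$

Finally, write $\chi_c=\chi(K_c)$ and fix $\Gamma>1$. The *critical window* is

$$I_L=\{K\in I_0:\ \chi_c/\Gamma\le\chi(K)\le\Gamma\chi_c\},$$

and we use $\ln\chi$ as the temperature variable in it. Positive constants $c,C$ may depend on the model, $R$ and $\Gamma$, but not on $L$ or $K$.

## 3 Analytical studies

### 3.1 Technical details

We use Griffiths' inequalities freely. Let $G_\Lambda$ be the two-point function with only the bonds inside $\Lambda$ retained, set to zero if either point lies outside $\Lambda$. The Simon–Lieb inequality [9] states that, for $y\in\Lambda$ and any $j$,

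$$G(j,y)-G_\Lambda(j,y)\le K\sum_{v\notin\Lambda,\ v'\in\Lambda,\ v\sim v'}G(j,v)\,G_\Lambda(v',y).\tag{5}$$

We also use Newman's bound [10], valid for real $h$:

$$\langle e^{hM}\rangle\le e^{h^2V\chi/2}.\tag{6}$$

**Lemma 1.** *For $K$ in a compact subset of $(0,\infty)$:*

*(a)* $\operatorname{Var}E\le CVB$, $\ \chi'\le2d\chi^2$ *and* $B'\le4d\chi B$;

*(b)* $\chi'\ge 2d\chi(\chi-B)/(1+2dKB)$;

*(c)* $(\operatorname{Var}E)'\le CVB'$.

Part (a) is classical [11], and (b) is a form of the Aizenman–Graham inequality [12]. We include them because they come from the same calculation as (c), which we have not found in the literature.

*Proof.* We use random currents [13]. A current $\mathbf n$ assigns a non-negative integer to each bond and has weight $\prod_eK^{\mathbf n(e)}/\mathbf n(e)!$. Its source set $\partial\mathbf n$ consists of the sites where the incident total is odd. Let $\mathcal Z_\Lambda$ be the total weight of sourceless currents inside $\Lambda$, and let $\mathcal Z$ be this weight for the torus. The currents with $\partial\mathbf n=\mathcal A$ have total weight $\mathcal Z\langle\prod_{x\in\mathcal A}\sigma_x\rangle$.

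For a pair of currents, let $\mathcal C(i)$ be the cluster of $i$ in $\mathbf n_1+\mathbf n_2$. The switching lemma says that the pairs with sources $(\mathcal A,\{i\}\triangle\{j\})$ have the same total weight as the pairs with sources $(\mathcal A\triangle\{i\}\triangle\{j\},\emptyset)$ and $j\in\mathcal C(i)$.

Let $T(ix|jy)$ be $\mathcal Z^{-2}$ times the weight of the pairs with sources $(\{i\}\triangle\{x\}\triangle\{j\}\triangle\{y\},\emptyset)$ for which

$$x\in\mathcal C(i),\qquad y\in\mathcal C(j),\qquad \mathcal C(i)\ne\mathcal C(j).$$

Square brackets after $T$ denote a factor inserted in this sum. Each cluster contains an even number of sources, so switching gives

$$\operatorname{Cov}(\sigma_x\sigma_y,\sigma_i\sigma_j)=T(ix|jy)+T(iy|jx).\tag{7}$$

Let $\pi(S)$ be $\mathcal Z^{-2}$ times the weight of the pairs with sources $(\{i\}\triangle\{x\},\emptyset)$ and $\mathcal C(i)=S$. Then $\sum_S\pi(S)=G(i,x)$, and switching gives $\sum_{S\ni y}\pi(S)=G(i,y)G(y,x)$. Summing over the currents outside $S$, we obtain

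$$T(ix|jy)=\sum_S\pi(S)\,G_{S^c}(j,y)\le G(i,x)\,G(j,y).\tag{8}$$

Switching inside $S^c$ gives in addition

$$\begin{aligned}T(ix|jy)[\mathbf 1_{v\in\mathcal C(j)}]&=\sum_S\pi(S)\,G_{S^c}(j,v)\,G_{S^c}(v,y)\\&\le\min\big\{G(v,y)\,T(ix|jv),\ G(j,v)\,T(ix|vy)\big\}.\end{aligned}\tag{9}$$

The same holds with the two pairs of sites exchanged.

(a) Sum (7) over the appropriate sites and bonds, apply (8), and use $\sum_xG(i,x)G(j,x)\le B$.

(b) For neighbours $i,j$, the sum $\tau=\sum_{x,y}T(ix|jy)$ does not depend on the bond, and (7) gives $\chi'=2d\tau$. By (8),

$$G(i,x)G(j,y)-T(ix|jy)=\sum_S\pi(S)\big[G(j,y)-G_{S^c}(j,y)\big].$$

Separate the terms with $y\in S$. To the others apply (5) and then (9). The right side is thereby bounded by

$$G(i,y)G(y,x)G(j,y)+K\sum_v\sum_{v'\sim v}G(j,v)\,G(i,v)\,T(vx|v'y).$$

Summing over $x$ and $y$ yields $\chi^2-\tau\le B\chi+2dKB\tau$, which is (b).

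(c) Decompose $T(ix|jy)$ according to $S=\mathcal C(i)\cup\mathcal C(j)$. Each term is $(\mathcal Z_{S^c}/\mathcal Z)^2$ times a sum over currents inside $S$. The first factor is non-increasing in $K$. Indeed, $\partial_K\ln\mathcal Z_\Lambda$ is the mean bond sum of the model in $\Lambda$, which increases with $\Lambda$.

Differentiating the second factor inserts $K^{-1}\sum_{e\subset S}(\mathbf n_1+\mathbf n_2)(e)$. The constraints depend only on whether each $\mathbf n_l(e)$ is zero, odd, or even and positive. Given this information, its mean is $0$, $K\coth K$ or $K\coth(K/2)$, and so is at most $K+2$. Since $S$ contains at most $d|S|$ bonds, (9) gives

$$\begin{aligned}\partial_KT(ix|jy)&\le C\,T(ix|jy)[\,|S|\,]\\&\le C\sum_v\big\{G(v,y)\,T(ix|jv)+G(v,x)\,T(iv|jy)\big\}.\end{aligned}$$

By (7), $\operatorname{Var}E$ is the sum of $T(ix|jy)$ over bonds $ij$ and ordered pairs of neighbours $(x,y)$. For such pairs $G(v,y)\tanh K\le G(v,x)$, and likewise with $x$ and $y$ exchanged. Hence

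$$(\operatorname{Var}E)'\le C\sum_{x,v}G(x,v)\sum_{ij}\big\{T(ix|jv)+T(iv|jx)\big\}=C\sum_{x,v}G(x,v)\,G'(x,v).$$

The last sum is $VB'/2$. ∎

Next we pass to the random-cluster representation [14]. Put $z=\ln(e^{2K}-1)$. For a set $\omega$ of bonds, let $W=|\omega|$ and $\Pi_h=\prod_{\mathcal C}\cosh(h|\mathcal C|)$, the product being over the clusters of $\omega$. Then, for complex as well as real parameters,

$$Z(K,h)=e^{-dVK}\sum_\omega e^{zW}\,2^{\#\text{clusters}}\,\Pi_h.\tag{10}$$

Let $\phi_z$ be the probability measure defined by this sum at $h=0$, and let $e^{F(z)}$ be its normalisation. The measure satisfies the FKG inequality, and $\phi_z[\Pi_h]=\langle e^{hM}\rangle$. Since $F=\ln Z(K,0)+dVK$, the chain rule and Lemma 1(c) give

$$0\le F_z\le dV,\qquad 0\le F_{zz}\le C(\operatorname{Var}E+V),\qquad F_{zzz}\le C\big(VB_z+\operatorname{Var}E+V\big).\tag{11}$$

For real $k$, write

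$$\Theta(k)=\ln\phi_z[e^{k\delta W}]=\int_0^k(k-y)\,F_{zz}(z+y)\,dy\ \ge0.\tag{12}$$

Two scales for $k$ will occur. The smaller, $k_1$, lies between $C_1/w$ and $C/w$, where $C_1$ is a sufficiently large constant. The larger is $k_0=c/D$, where $D$ is a number such that

$$V\le D^2,\qquad \operatorname{Var}E\le CD^2\ \text{ on }[z-2k_0,\,z+2k_0].\tag{13}$$

Thus $\Theta(k)\le C$ for $|k|\le2k_0$. Define, with suprema over complex values,

$$\mathcal R(z)=\sup_{|k|,|h|\le k_1}\big|\phi_z[(\sinh k\delta W-k\delta W)\,\Pi_h]\big|,\qquad \mathcal S(z)=\sup_{|h|\le k_1}\big|\phi_z[\delta W\,\Pi_h]\big|.$$

**Lemma 2.** *If (13) holds and $D/w$ and $\chi/w$ are sufficiently small, then*

$$\Delta\,\operatorname{err}(K)\le C\Big(\frac1w+\mathcal R+\frac{\mathcal S}{\chi w}\Big).$$

*Proof.* Let $\Psi(\theta,\theta')=\langle\exp(\theta\,\delta N+\theta'tY)\rangle$. The exponential shifts $(\xi,\eta)$ by $(\theta-\theta'tr,\,-\theta't)$. By (2), the resulting first-order changes in $H$ and $K$ are $a\theta$ and $b(\theta+\theta')$. Equations (1) and (10) give exactly

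$$\Psi=e^{V\psi(\theta,\theta')}\,\Phi(k,h),\qquad \Phi(k,h)=\phi_z[e^{k\delta W}\Pi_h],$$

where $k$ and $h$ are the changes in $z$ and $H$.

The function $\psi$ is holomorphic and bounded on a fixed neighbourhood of the origin, uniformly in $L$ and $K$. This is because $\langle N\rangle$, $\langle U\rangle$ and $\phi_z[W]$ are all $O(V)$. Both $\Psi$ and $\Phi$ equal 1 at the origin and have zero gradient there, so $\psi$ and its gradient vanish at the origin.

Now let $|\theta|\le R/(aw)$ and $|\theta'|\le1/w$. Then

$$V\psi=\psi_2+O(1/w),\qquad k=\hat k+O(w^{-2}),\qquad h=a\theta+O(w^{-2}),$$

where $\psi_2=O(1/\chi)$ is a quadratic form in $(\theta,\theta')$ and $\hat k=z'(K)\,b\,(\theta+\theta')$.

By Lemma 1(a), $\chi$ at most doubles when $z$ moves by $2k_1$. So (6) shows that, for $|k|,|h|\le2k_1$,

$$|\Phi(k,h)|\le e^{\Theta(\operatorname{Re}k)}\,\phi_{z+\operatorname{Re}k}[\Pi_{2k_1}]\le C.$$

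By Cauchy's estimate, $\Phi$ has Lipschitz constant $O(w)$ on $|k|,|h|\le k_1$. It follows that $\Psi=e^{\psi_2}\Phi(\hat k,a\theta)+O(1/w)$.

Take the odd part in $(\theta,\theta')$. Since $\Pi_h$ is even in $h$,

$$\langle\sinh(\theta\,\delta N+\theta'tY)\rangle=e^{\psi_2}\,\phi_z[\sinh(\hat k\delta W)\,\Pi_{a\theta}]+O(1/w).$$

Moreover $z'(K)\,\phi_z[\delta W\,\Pi_h]=\partial_K\langle e^{hM}\rangle=\langle\delta E\cosh hM\rangle$. Therefore

$$\langle\sinh(\theta\,\delta N+\theta'tY)\rangle=b(\theta+\theta')\langle\delta E\cosh a\theta M\rangle+O\Big(\frac1w+\mathcal R+\frac{\mathcal S}{\chi w}\Big).\tag{14}$$

Put $\theta=\zeta/(aw)$ and $f(x)=\sinh\zeta x$. At $\theta'=0$, equation (14) bounds $A(f)-Q(f)$. To bound $tP(f)-Q(f)$, differentiate (14) at $\theta'=0$, using Cauchy's estimate on $|\theta'|=1/w$, and multiply by $\theta$. Integration over $\mu$ completes the proof. ∎

It remains to estimate $\mathcal R$ and $\mathcal S$ across the window. For $d\ge3$, set

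$$\varepsilon_L=\chi_c^{-1/2}+\chi_c/V .$$

**Lemma 3.** *Let $d\ge3$. Then $\varepsilon_L\to0$ and $|I_L|\le C\varepsilon_L$. Take $D^2=V\chi_c\varepsilon_L$ and a $K$-independent value of $k_1$, of order $(V\chi_c)^{-1/2}$. Then the hypotheses of Lemma 2 hold throughout $I_L$ for large $L$, and*

$$\int_{I_L}\mathcal S\,dz\le C,\qquad \int_{I_L}\mathcal R\,dz\le Ck_1^3D^2 .$$

*Proof. Step 1: the window.* At $K_c$, the free two-point function of any centred box, summed over the boundary of the box, is bounded below by a constant [9, 15]. Summing over nested boxes gives $\chi_c\ge cL$.

At large separation, $G$ is at most the square of the magnetisation at the centre of a large box with plus boundary conditions. At $K_c$ this magnetisation tends to zero with the size of the box [16], so $\chi_c=o(V)$. Hence $\varepsilon_L\to0$, and

$$\varepsilon_L^{1/2}\ln(V/\chi_c)\le C.\tag{15}$$

The infrared bound [17] gives $0\le\hat G(p)\le\min(\chi,C|p|^{-2})$ for $p\neq0$. At most $CV\varrho^3$ non-zero momenta have $|p|\le\varrho$. So Parseval's identity yields

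$$B\le\chi^2/V+C\chi^{1/2}.\tag{16}$$

Thus $B/\chi\le C\varepsilon_L$ on $I_L$. Lemma 1(b) then gives $\chi'/\chi\ge c/\varepsilon_L$ there, whence $|I_L|\le C\varepsilon_L$.

Let $I^+$ be the window, in the variable $z$, enlarged by $2k_0$ on each side. Since $D\ge\chi_c$, Lemma 1(a) gives $\chi\le2\Gamma\chi_c$ on $I^+$, provided the constant in $k_0$ is small. By (16), $VB\le CD^2$ on $I^+$, which gives (13). Also $\chi/w$, $D/w$ and $k_1/k_0$ are all $O(\varepsilon_L^{1/2})$.

By (11), the positive part of $F_{zzz}$ has integral at most $CD^2$ over $I^+$. Since $0\le F_{zz}\le CD^2$, so does the negative part. Therefore

$$\int_{I^+}|F_{zzz}|\,dz\le CD^2.\tag{17}$$

*Step 2: covariances.* We use an observation of Newman [18]. Let $J_1,J_2$ be complex functions of $\omega$. Suppose that their increments on adding a bond are bounded in modulus by the increments of increasing functions $\bar J_1,\bar J_2$. Then $\bar J_l\pm\operatorname{Re}J_l$ and $\bar J_l\pm\operatorname{Im}J_l$ are increasing, and FKG gives

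$$|\operatorname{Cov}(J_1,J_2)|\le4\operatorname{Cov}(\bar J_1,\bar J_2).$$

When a bond joins two clusters, $\Pi_h$ changes by $\sinh(h|\mathcal C|)\sinh(h|\mathcal C'|)$ times the factors from the other clusters. So for $|h|\le k_1$ its increments are dominated by those of $\Pi_{k_1}$.

The function $\Xi(z)=\phi_z[\Pi_{k_1}]$ is increasing, and by (6) it is bounded on $I^+$. Hence $\mathcal S\le4\,\Xi_z$, which proves the bound on $\int\mathcal S\,dz$.

For $|k|\le k_1$ and real $y$ we have

$$|k(\cosh ky-1)|\le(k_1/k_0)^3\,k_0\cosh k_0y.$$

So the increments of $\sinh k\delta W-k\delta W$ are dominated by those of $(k_1/k_0)^3\sinh k_0\delta W$. Furthermore,

$$\operatorname{Cov}(e^{\pm k_0\delta W},\Pi_{k_1})=e^{\Theta(\pm k_0)}\big[\Xi(z\pm k_0)-\Xi(z)\big].$$

With $m_z(k)=\phi_z[\sinh k\delta W]$, these facts give

$$\mathcal R(z)\le C(k_1/k_0)^3\big[\Xi(z+k_0)-\Xi(z-k_0)\big]+C\sup_{|k|\le k_1}|m_z(k)|.\tag{18}$$

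The first term integrates to at most $Ck_1^3/k_0^2\le Ck_1^3D^2$.

*Step 3: odd moments of the energy.* The function $m_z(k)/k^3$ is entire in $k$. Hence

$$\ell(k)=\ln\int_{I_L}|m_z(k)/k^3|\,dz$$

is subharmonic. For real $k$ with $0<k\le k_0$, equation (12) gives

$$|m_z(k)|\le C|\Theta(k)-\Theta(-k)|\le C\int_0^k(k-y)\,|F_{zz}(z+y)-F_{zz}(z-y)|\,dy.$$

By (17), $\ell\le\ln(CD^2)$ on the segment $[-k_0,k_0]$.

On the circle $|k|=k_0$, use $\sinh y-y\le\cosh y-1$ for $y\ge0$ to obtain

$$|m_z(k)|\le\phi_z[\cosh k_0\delta W]-1\le C\big[\Theta(k_0)+\Theta(-k_0)\big].$$

Since $\int F_{zz}\,dz\le dV$, the right side integrates to at most $Ck_0^2V$. So on this circle

$$\ell\le\ln(CVD)\le\ln(CD^2)+\ln(V/\chi_c).$$

Apply the maximum principle in the upper and lower half-discs. Seen from $|k|=2k_1$, the semicircle has harmonic measure at most $Ck_1/k_0\le C\varepsilon_L^{1/2}$. By (15), $\ell\le\ln(CD^2)$ on $|k|=2k_1$.

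Cauchy's formula bounds the supremum in (18) by twice the average of $|m_z|$ over $|k|=2k_1$. Its integral is therefore at most $Ck_1^3D^2$. ∎

### 3.2 Results

We begin with three and more dimensions.

**Theorem 1.** *Let $d\ge3$. For large $L$, the window $I_L$ has length $2\ln\Gamma$ in the variable $\ln\chi$, and*

$$\int_{I_L}\operatorname{err}(K)\,d\ln\chi(K)\le C\varepsilon_L,\qquad \varepsilon_L\to0 .$$

*In particular, outside a part of the window of relative measure $O(\varepsilon_L^{1/2})$, and uniformly in $f\in\mathcal F$,*

$$A(f)=Q(f)+O(\varepsilon_L^{1/2}\Delta)=\frac{s}{1-sr}\,P(f)+O(\varepsilon_L^{1/2}\Delta).\tag{19}$$

*Proof.* Since $|I_L|\to0$, the window does not reach the ends of $I_0$, which gives its length. By (4), $d\ln\chi=w\Delta\,dK$. Lemmas 2 and 3 therefore bound the integral by

$$C\int_{I_L}\Big(1+w\mathcal R+\frac{\mathcal S}{\chi}\Big)dK\le C\Big(\varepsilon_L+\frac{D^2}{V\chi_c}+\frac1{\chi_c}\Big)\le C\varepsilon_L.$$

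Markov's inequality gives (19). ∎

If $s\ne0$, equation (4) shows that the main term in (19) is of order at least $\Delta$ on the test function $x^3$. The energy operator thus supplies the leading antisymmetric correction, and it does so with the predicted Ising shape.

We next consider a single temperature.

**Theorem 2.** *(i) Let $d=2$ and $K=K_c$. Then, uniformly in $f\in\mathcal F$,*

$$A(f)=Q(f)+O(L^{-15/8})=\frac{s}{1-sr}\,P(f)+O(L^{-15/8}),$$

*and $\operatorname{err}(K_c)=O(L^{-1/4})$.*

*(ii) Let $d\ge2$. At every $K\in I_0$ for which $B/\chi$ is sufficiently small,*

$$\operatorname{err}(K)\le C\Big(\frac B\chi+\frac{V^{1/2}B^{5/2}}{\chi^2}\Big).$$

*Proof.* Suppose the hypotheses of Lemma 2 hold. For $|k|\le k_1$ we have

$$|\sinh k\delta W-k\delta W|\le(k_1/k_0)^3\cosh k_0\delta W,$$

and also $\Pi_{k_1}^2\le\Pi_{2k_1}$. The Cauchy–Schwarz inequality, with (6) and (12), gives $\mathcal R\le C(D/w)^3$ and $\mathcal S\le CD$. Since $D^2\ge V$, Lemma 2 becomes

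$$\Delta\operatorname{err}(K)\le\frac Cw\Big(1+\frac{D^3}{w^2}\Big).\tag{20}$$

When $B\le\chi/2$, Lemma 1(b) gives $w\Delta\ge c\chi/B$.

For (ii), take $D^2=VB$, so that $D\ge\chi$. By Lemma 1(a), neither $\chi$ nor $B$ more than doubles over a distance $2k_0$. Hence (13) holds, and (20) gives the claim.

For (i), the exact solution gives $\operatorname{Var}E\le CL^2\ln L$ for $|K-K_c|\le1/L$ [19]. We may therefore take $D^2=L^2\ln L$. Griffiths' inequalities place $G$ between the two-point function of a free box and the squared magnetisation of a plus box. The critical estimates of [20] then give $\chi\asymp L^{7/4}$ and $B\le CL^{3/2}$. So $w\asymp L^{15/8}$ and $D^3/w^2\to0$, and both assertions follow from (20). ∎

Part (ii) has a conditional consequence at the three-dimensional critical point itself. Suppose that $G(0,x)\asymp|x|^{-p}$ on the torus for some $1<p<3/2$; the accepted value is $p\approx1.036$. Then $\operatorname{err}(K_c)=O(L^{-3(p-1)})$.

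We turn now to the measurement of $s$. The procedure of [4] identifies $s$ with the factor needed to match $P$ to $A$. By the theorems above, this factor tends to $t=s/(1-sr)$ for any test function on which $Q$ is of order $\Delta$. The extra factor is the normalisation of the energy-like operator in [3], which was absorbed into the $O(s^2)$ term of (3). It does not disappear as $L\to\infty$, but it is easily removed.

**Corollary.** *Suppose $s\neq0$ at the critical point, and define*

$$\hat t=\frac{\langle\delta\rho^3\rangle}{3\langle\delta\rho^2(\delta u-r\,\delta\rho)\rangle},\qquad \hat s=\frac{\hat t}{1+r\hat t}.$$

*Wherever $\operatorname{err}(K)$ is sufficiently small, $\hat t=t+O(\operatorname{err}(K))$ and $\hat s=s+O(\operatorname{err}(K))$. Thus $\hat s$ converges to the critical mixing parameter, at $K_c$ when $d=2$, and outside the exceptional set of Theorem 1 when $d\ge3$.*

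*Proof.* We have $\hat t=A(x^3)/P(x^3)$. By (4), both $A(x^3)$ and $tP(x^3)$ equal $\Delta\,[3b/a+O(\operatorname{err}(K))]$. Also $1+rt=(1-sr)^{-1}\neq0$, and $t/(1+rt)=s$. Finally, $s$ varies by $O(\varepsilon_L)$ across $I_L$. ∎

For comparison, at $\kappa=-5/12$ the values quoted in [4] give $s=-0.204$ and $t\approx-0.26$, and the measured factor was $-0.23(2)$. At $\kappa=0$ one has $s=-0.331$, $r\approx-1.29$ and $t\approx-0.58$, and the measured factor was $-0.38(1)$. Both measurements lie between $s$ and $t$, but the second is far from the limit. They were made with $15\times15$ primary sites, and our asymptotic bounds do not account for them quantitatively.

## 4 Conclusions

For decorated lattice gases, the antisymmetric correction of Bruce and Wilding follows from correlation inequalities, together with standard facts about the Ising critical point. The derivation needs no scaling ansatz and holds for field mixing of any strength. It covers three dimensions, where the evidence had been numerical. It also fixes the amplitude at $s/(1-sr)$, so that $s$ can be recovered from third moments of the density and energy once $r$ is known.

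Two limitations remain. First, the distribution is resolved only through the smooth test functions in $\mathcal F$. Second, for $d\ge3$ we have not excluded that $K_c$ itself lies in the small exceptional set of Theorem 1; our result at that point is conditional. The missing ingredient is a pointwise lower bound on the third energy cumulant, to complement Lemma 1(c). A polynomial bound on the critical boundary magnetisation, such as that reported in [21], would make $\varepsilon_L$ a power of $L$ in three dimensions, but we have not used it.

It would be valuable to extend the argument to fluids with no exact mapping of the form (1). There pressure mixing may contribute a larger antisymmetric term [6].
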